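\documentclass{amsart}

\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uu}{u_\alpha}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oE}{\mathring{E}}
\newcommand{\oC}{\mathring{C}}
\renewcommand{\div}{\operatorname{div}}
\allowdisplaybreaks

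\title[Optimal weights for degenerate or singular systems]{Degenerate or singular
parabolic systems with partially DMO coefficients: optimal weights in the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider divergence form parabolic systems with the weight $x_n^\al$, $\al<1$, and
zero Dirichlet condition on $\{x_n=0\}$. The derivatives of order $k-1$ of the
coefficients and data have partially Dini mean oscillation with respect to
$x_n^\theta dX$. We show that the boundary Schauder type estimate of order $k$ holds
if and only if $k\ge2$, or $\al<-1$, or $\theta\le-\al$. In the first two cases it is
enough to control the oscillation on interior cylinders. We also prove parabolic
boundary Harnack principles of every order for partially DMO coefficients, which
answers a question of Dong and Jeon.
\end{abstract}

\maketitle

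\section{Introduction}

\subsection{Degenerate or singular parabolic systems}
Let $\al<1$, $n\ge2$, and $Q_1^+=(-1,0)\times B_1'\times(0,1)$. This paper concerns the
boundary regularity of $\R^m$-valued solutions of
\begin{equation}\label{eq:pde}
\begin{cases}
Lu:=D_\g(x_n^\al A^{\g\de}D_\de u)-x_n^\al\partial_tu=\div\bg&\text{in }Q_1^+,\\
u=0&\text{on }Q_1'.
\end{cases}
\end{equation}
The $m\times m$ matrices $A^{\g\de}$ are always assumed to satisfy, for some $\lambda>0$,
\begin{equation}\label{eq:ell}
|A^{\g\de}|\le1/\lambda,\qquad A^{\g\de}\xi_\de\cdot\xi_\g\ge\lambda|\xi|^2
\quad\text{for all }\xi\in\R^{m\times n}.
\end{equation}
Such weights occur, for example, in the extension problems for fractional operators.
Solutions typically vanish like $x_n^{1-\al}$. Following Dong and Phan \cite{DP21},
one therefore studies
\[
\uu:=x_n^\al u,\qquad F:=x_n^\al Du,\qquad U:=A^{n\de}F_\de-g_n .
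\]
We measure the oscillation of the coefficients only in the variables $X'=(t,x')$.

\begin{definition}\label{def:dmo}
Let $(\phi)_{X',r}(x_n)$ be the mean of $\phi(\cdot,x_n)$ over $Q_r'(X')$. For
$\theta\in(-1,\infty)$ set
\[
\eta_\phi^\theta(r):=\sup_{X_0}\fint_{Q_r^+(X_0)}|\phi-(\phi)_{X_0',r}|\,d\mu^\theta,
\qquad d\mu^\theta=x_n^\theta dX,
\]
where the supremum is over the cylinders contained in the domain of $\phi$. Define
$\eta_\phi^\infty$ in the same way, using Lebesgue measure and only the cylinders with
$(x_0)_n\ge2r$. We say that $\phi$ has \emph{partially Dini mean oscillation} (is
partially DMO) with exponent $\theta\in(-1,\infty]$ if $\eta_\phi^\theta$ is a Dini
function, that is, $\int_0^1\eta^\theta_\phi(r)\,dr/r<\infty$.
\end{definition}

The condition becomes weaker as $\theta$ increases. For $\theta=\infty$ it involves no
cylinder that meets the boundary.

For uniformly parabolic or elliptic systems, estimates under partial Dini and DMO
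conditions go back to \cite{D12,DK17,DX21}. The degenerate conormal problem was treated
in \cite{DJV,DJ26}. For \eqref{eq:pde}, Dong and Jeon \cite[Theorem~1.2]{DJ25} obtained
Schauder type estimates of every order $k$ with $\theta=-\al^+$. For first order
derivatives in $x$ they needed only $\theta=-\al$. Our purpose is to find all admissible
exponents $\theta$.

\subsection{Boundary Harnack Principle}
De Silva and Savin \cite{DS15} proved that the ratio of two harmonic functions vanishing
on a portion of the boundary is one derivative smoother than the Schauder estimates
suggest. Terracini, Tortone, and Vita \cite{TTV24} derived this from a degenerate equation
for the ratio. For uniformly elliptic equations the result is known for Dini and DMO
coefficients \cite{JV24,DJV}. The parabolic results for divergence form equations
\cite{AFV25,DJ26,DJ25} require symmetric H\"older continuous coefficients. The case of
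(partially) DMO coefficients, already for $\al=0$, is posed as an open question after
\cite[Theorem~1.4]{DJ26}. We settle it for all $\al<1$, without symmetry.

\subsection{Main results}
The function spaces are those of \cite{DJ25} and are recalled in
Section~\ref{subsec:not}. In short, $\cD^s\phi$ consists of the derivatives of $\phi$ of
parabolic order $s$, together with the difference quotients that represent half
derivatives in time. The relation $\phi\in\cH^s_\theta$ means that these are bounded and
partially DMO with exponent $\theta$.

\begin{theorem}\label{thm:main}
Let $k\in\mathbb N$, $\al<1$, and $\theta\in(-1,\infty]$ satisfy
\begin{equation}\label{eq:range}
k\ge2,\qquad\text{or}\qquad\al<-1,\qquad\text{or}\qquad\theta\le-\al .
\end{equation}
Let $u$ solve \eqref{eq:pde} with $A,\bg\in\cH^{k-1}_\theta(Q_1^+)$. Then the following
hold in $\overline{Q_{1/2}^+}$.
\begin{enumerate}
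\item[(a)] $\uu\in C^{k/2,k}$ and $F\in C^{\frac{k-1}2,k-1}$.
\item[(b)] The members of $\cD^k\uu$, $\cD^{k-1}F$, and $\cD^{k-1}U$ other than
$D_n^k\uu$ and $D_n^{k-1}F_n$ are equicontinuous. The quotients among them tend to zero
uniformly as $h\to0$.
\item[(c)] If $D_n^{k-1}A$ and $D_n^{k-1}\bg$ are uniformly continuous in $X'$, then
$\uu\in\oC^{k/2,k}$ and $F\in\oC^{\frac{k-1}2,k-1}$.
\end{enumerate}
\end{theorem}

The range \eqref{eq:range} cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Let $k=1$, $-1\le\al<1$, and $-\al<\theta\le\infty$, and let $m=1$ and $A=I$. There are
$\bg\in\cH^0_\theta(Q_1^+)\cap C(\overline{Q_1^+})$ and a solution $u$ of \eqref{eq:pde}
such that, in $Q_{1/2}^+$, $F$ is unbounded and $\uu$ is not Lipschitz in $x$.
\end{theorem}

The threshold has a simple explanation. Consider a datum of size one that is supported in
a layer $x_n\approx\ep\ell$ and oscillates in time with period $\ell^2$. Its Dini integral
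is of order $\ep^{1+\theta}+\ep^2$ if $\theta\ne1$. It changes the flux $U$ at the
boundary by about $\ep^{1-\al}$ if $\al>-1$, and by $\ep^2|\log\ep|$ if $\al=-1$. When
$k\ge2$, the control of normal derivatives makes such layers harmless.

\begin{remark}\label{rem:corr}
In \cite[Theorem~1.2]{DJ25}, the conclusion of (c) is stated without the additional
assumption. That assumption cannot be omitted, because a partially DMO function need not
be continuous in $X'$; see Example~\ref{ex:disc}. The issue concerns only the pure normal
derivatives excluded in (b). It does not affect the results of \cite{DJ25} quoted in
Theorem~\ref{thm:DJ} below.
\end{remark}

Our last theorem is the boundary Harnack principle.

\begin{theorem}\label{thm:bhp}
Let $m=1$, $k\in\mathbb N$, $\al<1$, and $A,f_1,f_2\in\cH^{k-1}_{-\al^+}(Q_1^+)$. Suppose
that, for some $c_0>0$,
\[
Lu=f_1,\quad Lv=f_2,\quad u\ge c_0x_n^{1-\al}\quad\text{in }Q_1^+,\qquad
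u=v=0\quad\text{on }Q_1'.
\]
Then $w=v/u\in C^{k/2,k}(\overline{Q_{1/2}^+})$. The members of $\cD^kw$ other than
$D_n^kw$ are equicontinuous, and the quotients tend to zero uniformly as $h\to0$. If
$D_n^{k-1}A$, $D_n^{k-1}f_1$, and $D_n^{k-1}f_2$ are uniformly continuous in $X'$, then
$w\in\oC^{k/2,k}(\overline{Q_{1/2}^+})$.
\end{theorem}

We do not claim that the exponent in Theorem~\ref{thm:bhp} is optimal, and we do not
track moduli of continuity.

We take two results from \cite{DJ25}: the first order estimate in $x$, and the Schauder
estimate for H\"older coefficients. To reach the endpoint in higher order, we use a
Littlewood--Paley decomposition in $X'$ (see \cite{BCD11} for the standard tools) in place
of Campanato's iteration. Each frequency is estimated through an ordinary differential
system in $x_n$.

\subsection{Notation and structure of the paper}\label{subsec:not}
We write $X=(t,x)=(X',x_n)$, $|X|=|t|^{1/2}+|x|$, $\R^{n+1}_+=\{x_n>0\}$, and
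$\al^+=\max\{\al,0\}$. Set
\[
I_r(d)=((d-r)^+,d+r),\quad Q_r'(X')=(t-r^2,t)\times B_r'(x'),\quad
Q_r^+(X)=Q_r'(X')\times I_r(x_n).
\]
The center is omitted when it is the origin. Repeated indices $\g,\de$ are summed from $1$
to $n$, and repeated indices $i,j$ from $1$ to $n-1$. A solution is a distributional
solution with zero trace on $\{x_n=0\}$ such that $\uu,F\in L^2(\mu^{-\al})$.

The \emph{order} of $\partial_t^lD_x^\nu$ is $2l+|\nu|$. A derivative is
\emph{tangential} if it does not contain $D_n$. Let
$\de_{t,h}\phi(t,x)=\phi(t,x)-\phi(t-h,x)$. For an integer $s\ge0$, the family
$\cD^s\phi$ consists of the derivatives of $\phi$ of order $s$ and the \emph{quotients}
$h^{-1/2}\de_{t,h}\psi$, where $0<h<1/4$ and $\psi$ is a derivative of order $s-1$.
\begin{itemize}
\item $\phi\in C^{s/2,s}$ if $\cD^0\phi,\dots,\cD^s\phi$ are uniformly bounded. For
noninteger $s$, this symbol denotes the usual parabolic H\"older space.
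\item $\phi\in\cH^s_\theta$ if $\phi\in C^{s/2,s}$ and a single Dini function dominates
$\eta^\theta_\psi$ for all $\psi\in\cD^s\phi$.
\item $\phi\in\oC^{s/2,s}$ if $\phi\in C^{s/2,s}$, the derivatives of order $s$ are
uniformly continuous in $X'$, and the quotients are equicontinuous and tend to zero
uniformly as $h\to0$.
\end{itemize}
Uniform continuity in $X'$ always means with a modulus independent of $x_n$.

For $p\ge0$, $E^p$ is the space of $\phi$ such that $\phi(\cdot,x_n)\in C^{p/2,p}$
uniformly in $x_n$. For an integer $l\ge0$, $\oE^l$ is the closure in $E^l$ of the
functions all of whose tangential derivatives are bounded. Both spaces are algebras and
are closed under taking bounded inverses.

The letters $r,\rho,\sigma$ in sums range over $1,\frac12,\frac14,\dots$. By $\om$ we
denote a nonnegative function with $\sum_r\om(r)<\infty$, which may change from line to
line. For instance, $Cr^\ep$ and $\sum_{\sigma\le r}(\sigma/r)^\ep\om(\sigma)$, with
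$\ep>0$, are again written as $\om(r)$. The notation $a\lesssim b$ means $a\le Cb$.

Section~\ref{sec:prel} contains the lemmas on the data and on frozen coefficients. In
Section~\ref{sec:first} we treat $k=1$ and prove Theorem~\ref{thm:sharp}. The case $k\ge2$
is in Section~\ref{sec:HO}, and Theorem~\ref{thm:bhp} is proved in Section~\ref{sec:BHP}.

\section{Preliminary lemmas}\label{sec:prel}

For $\be>-1$ let $T_\be\phi(X)=\int_0^1y^\be\phi(X',yx_n)\,dy$. This operator preserves
$E^p$ and $\oE^l$, and
\[
D_nT_\be=T_{\be+1}D_n,\qquad D_n(x_nT_\be\phi)=\phi-\be T_\be\phi .
\]
If $Lu=\div\bg+f$ and $u$ has zero trace, then
\begin{align}
&F_i=D_i\uu,\qquad A^{nn}F_n=U+g_n-A^{ni}F_i,\label{eq:S1}\\
&\uu=x_nT_{-\al}F_n,\qquad D_n\uu=F_n+\al T_{-\al}F_n,\label{eq:S2}\\
&D_nU=\partial_t\uu-D_i(A^{i\de}F_\de-g_i)+f.\label{eq:S3}
\end{align}

The following results are \cite[Theorem~3.1, Lemma~3.5, and Theorem~4.1]{DJ25}. They are
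stated there for $\rho=1/2$. They are local, and we use them in neighborhoods of both
boundary and interior points.

\begin{theorem}[Dong--Jeon]\label{thm:DJ}
Let $u$ solve \eqref{eq:pde} and let $\rho<1$. The following hold in $\overline{Q_\rho^+}$.
\begin{enumerate}
\item[(i)] If $A,\bg\in\cH^0_{-\al}$, then $F$ is bounded, $\uu$ is Lipschitz in $x$, and
$F_1,\dots,F_{n-1},U$ are continuous.
\item[(ii)] If $p>0$ is not an integer and $A,\bg\in C^{p/2,p}$, then $F\in C^{p/2,p}$ and
$\uu\in C^{\frac{p+1}2,p+1}$.
\end{enumerate}
\end{theorem}

Let $\phi\in\cH^0_\infty$, and let $I$ be an interval of length $\approx\sigma$ at distance
$\gtrsim\sigma$ from $0$. Then
\begin{equation}\label{eq:chain}
\fint_I\fint_{Q'_\sigma(Y')}|\phi-(\phi)_{X',\sigma}|
\le\Big(1+\frac{|X'-Y'|}\sigma\Big)^2\om(\sigma).
\end{equation}
To see this, cover both boxes by cylinders of radius $\sigma'\in[c\sigma,2c\sigma]$, with
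$c$ small. Two such cylinders at the same height are joined by a chain of
$O((1+|X'-Y'|/\sigma)^2)$ overlapping ones, and each link costs $C\eta^\infty_\phi(\sigma')$.
Now average in $\sigma'$. If $\phi\in\cH^0_\theta$ with $\theta<\infty$, the same argument
gives \eqref{eq:chain} for every $I=I_\sigma(d)$, $d\ge0$, with the weight $x_n^\theta$.

\begin{lemma}\label{lem:weights}
If $\theta_1\le\theta_2$, then $\cH^s_{\theta_1}\subset\cH^s_{\theta_2}$. If $\theta>1$,
then $\cH^0_\infty(Q_1^+)\subset\cH^0_\theta(Q_\rho^+)$ for every $\rho<1$.
\end{lemma}

\begin{proof}
Since $\int_{I_r(d)}y^\theta dy\approx r(d+r)^\theta$, the normalized weight with exponent
$\theta_2$ on $I_r(d)$ is bounded by a multiple of the one with exponent $\theta_1$. If
$d\ge2r$, all these weights are comparable to constants. This proves the first claim.

For the second claim, it remains to consider cylinders with $d<2r$. Split $(0,3r)$ into
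intervals $(\sigma/2,\sigma)$, each of relative measure $\lesssim(\sigma/r)^{1+\theta}$. By
\eqref{eq:chain}, the mean oscillation on such a cylinder is at most
$\sum_{\sigma\le6r}(\sigma/r)^{\theta-1}\om(\sigma)$. This is a Dini function of $r$.
\end{proof}

For a function $\Psi(X')$ let $\Psi_r(X')=r^{-n-1}\Psi(t/r^2,x'/r)$. All convolutions are
in $X'$. Fix $\varphi$ such that $\hat\varphi$ is smooth, equals $1$ for $|\zeta|\le1$, and
vanishes for $|\zeta|\ge2$, where $\zeta=(\tau,\xi)$ and $|\zeta|=|\tau|^{1/2}+|\xi|$. Set
$S_r=\varphi_r*{}$ and $\Delta_r=S_r-S_{2r}$.

A \emph{band operator} is $P_r=\Psi_r*{}$ with $\hat\Psi\in C_c^\infty(\R^n\setminus\{0\})$.
An example is $r^l\partial\Delta_r$, where $\partial$ is tangential of order $l$. We recall
the following standard facts.
\begin{itemize}
\item (Bernstein) For each $x_n$,
$\|\partial\Delta_r\phi(\cdot,x_n)\|_\infty\lesssim r^{-l}\|\Delta_r\phi(\cdot,x_n)\|_\infty$.
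\item If $\phi\in E^p$, then $\|P_r\phi\|_\infty\lesssim r^p$.
\item If $p$ is not an integer, $\phi$ is bounded, and
$\|\Delta_r\phi\|_\infty\lesssim r^p$, then $\phi\in E^p$.
\end{itemize}

\begin{lemma}\label{lem:LP}
Let $l\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $\phi\in E^p$ and $\psi\in E^q$, then
\[
\|P_r(\phi\psi)-\phi P_r\psi-\psi P_r\phi\|_\infty
\lesssim r^{p+\min\{q,1\}}+r^{q+\min\{p,1\}}.
\]
\item[(b)] Suppose that $\phi$ is bounded, $\|\Delta_r\phi\|_\infty=o(r^l)$, and
$\sum_r\partial\Delta_r\phi$ converges uniformly for each tangential $\partial$ of order
$l$. Then $\phi\in\oE^l$.
\item[(c)] Suppose that $\phi\in C^{l/2,l}$ and $D_n^b\phi\in\oE^{l-b}$ for $0\le b<l$.
Then the members of $\cD^l\phi$ other than $D_n^l\phi$ are equicontinuous, and the
quotients tend to zero uniformly as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The expression equals
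\[
\int\Psi_r(Y')\big(\phi(X'-Y')-\phi(X')\big)\big(\psi(X'-Y')-\psi(X')\big)\,dY'.
\]
Replace the two increments by their Taylor polynomials in $Y'$. These have no constant
term, and the remainders are $O(|Y'|^p)$ and $O(|Y'|^q)$. The estimate follows because
$\Psi$ annihilates polynomials.

(b) We show that $S_\rho\phi\to\phi$ in $E^l$. Only the quotients need comment. If
$\partial$ has order $l-1$, then
$|\de_{t,h}\partial\Delta_r\phi|\le o(1)\min\{r,h/r\}$ as $r\to0$, and
$\sum_r\min\{r,h/r\}\lesssim h^{1/2}$.

(c) A derivative $\psi=\partial D_n^b\phi$ of order $l$, with $b<l$, is the uniform limit
of its mollifications in $X'$. These are Lipschitz, since $D_n\psi$ is a tangential
derivative of a bounded function. The quotients tend to zero by the definition of
$\oE^{l-b}$. For $h\ge h_0>0$ they are equicontinuous, because the derivatives of order
$l-1$ are H\"older continuous.
\end{proof}

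Let $B^l$ be the class of bounded $\phi$ with $\|\Delta_r\phi\|_\infty\le r^l\om(r)$. By
Lemma~\ref{lem:LP}, $B^l\subset\oE^l$, and $B^l$ is closed under products and bounded
inverses.

\begin{lemma}\label{lem:ext}
Let $s\ge1$. Let $a$ be the product of a function in $\cH^s_\infty(Q_1^+)$ with a smooth
cutoff supported in $Q_1=(-1,1)\times B_1'\times(-1,1)$. Then $a$ has a compactly supported
extension in $C^{s/2,s}(\R^{n+1}_+)$, bounded by $C(s)\|a\|_\infty$, such that
\begin{align}
\sup_{X'}\fint_d^{d+r}|\Delta_rD_n^ba|\,dx_n&\le r^{s-b}\om(r),
&&0\le b\le s,\quad d\ge r,\label{eq:ext1}\\
\sup_{X'}\fint_{\sigma/2}^\sigma|\Psi_r*D_n^sa|\,dx_n&\le(r/\sigma)^2\om(\sigma),
&&\sigma\le r,\label{eq:ext2}
\end{align}
for each Schwartz function $\Psi$ with integral zero. If $\cH^s_\infty$ is replaced by
$\cH^s_0$, then \eqref{eq:ext1} holds for all $d\ge0$.
\end{lemma}

\begin{proof}
Extend $a$ by zero to $\{t<0\}$. By the Leibniz rule it belongs to $\cH^s_\infty$ there,
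since the lower order terms are H\"older continuous. Let $l=s-b$. Let $\de$ be a difference
operator in some $x_i$ with step $\lesssim r$, or in $t$ with step $h\lesssim r^2$. We claim
that
\begin{equation}\label{eq:diff}
\fint_I\fint_{Q_r'(X')}|\de^{l+1}D_n^ba|\le r^l\om(r)
\end{equation}
whenever $I$ has length $\approx r$ and distance $\gtrsim r$ from $0$.

In $\{t<0\}$, the function $\de^{l+1}D_n^ba$ is $O(r^l)$ times an average of translates of
$\de\psi$, where $\psi\in\cD^sa$. Here $\psi=D_i^lD_n^ba$ for a difference in $x_i$. For a
difference in $t$, $\psi=\partial_t^{l/2}D_n^ba$ if $l$ is even, and
$\psi=h^{-1/2}\de_{t,h}\partial_t^{(l-1)/2}D_n^ba$ if $l$ is odd. Thus \eqref{eq:diff}
follows from \eqref{eq:chain}.

For $t>0$ put $a(t,x)=\sum_{p=1}^{s+1}c_pa(-pt,x)$, where $\sum_pc_p(-p)^q=1$ for
$0\le q\le s$. This extension lies in $C^{s/2,s}$ and reproduces polynomials in $t$ of
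degree at most $s$. The bound \eqref{eq:diff} clearly persists, except possibly for
differences in $t$ on boxes with $|t|\lesssim r^2$. For these we use Whitney's inequality
\cite[Chapter~6, \S\S4--5]{DL93} on $J=(-Cr^2,0)$, for each fixed $x$:
\[
\inf_{\deg\pi\le l}\int_J|\phi-\pi|\,dt
\lesssim\fint_0^{|J|}\int|\de_{t,h}^{l+1}\phi|\,dt\,dh .
\]
The inner integral involves only values of $\phi$ in $J$. The extension is bounded in $L^1$
and reproduces $\pi$, and $\de^{l+1}\pi=0$. Integration in $x$ gives \eqref{eq:diff} on all
boxes.

By a partition of unity on the support of its Fourier transform, the kernel of $\Delta_1$
is a sum of $n$ terms $\de^{l+1}\Psi$, one for each tangential direction, with $\Psi$
Schwartz and a small fixed step. Summing \eqref{eq:diff} over a lattice of boxes gives
\eqref{eq:ext1}.

For $b=s$, \eqref{eq:diff} shows that the extension of $D_n^sa$ satisfies
\eqref{eq:chain}. Subtracting $(D_n^sa)_{X',\sigma}$ inside the convolution gives
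\eqref{eq:ext2}. In the case of $\cH^s_0$, the restriction on the position of $I$ is not
needed.
\end{proof}

The next lemma carries this interior information to the boundary. It is the reason that
$\theta$ plays no role when $k\ge2$.

\begin{lemma}\label{lem:bdry}
Let $a$ be the extension in Lemma~\ref{lem:ext}. Let $0\le b<s$ and $l=s-b$.
\begin{enumerate}
\item[(a)] $|\Delta_rD_n^ba|\le r^l\om(r)$ for $x_n\ge r$. In the case of $\cH^s_0$ this
holds for all $x_n>0$.
\item[(b)] $\|\Delta_rD_n^ba\|_\infty=o(r^l)$.
\item[(c)] If $\partial$ is tangential of order $l$, then
\[
\Big|\sum_{r_1\le r\le r_2}\partial\Delta_rD_n^ba(X)\Big|
\le\sum_{r_1\le r\le r_2}\om(r)+\sum_{x_n<\sigma\le r_2}\om(\sigma).
\]
\end{enumerate}
In particular, $D_n^ba\in\oE^l$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:ext1} for $b$ and $b+1$ and the inequality
$|\phi(d)|\le\int_d^{d+r}(|\phi|/r+|\phi'|)$. For $d<r$, Taylor's formula at height $r$
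reads
\begin{equation}\label{eq:taylor}
\begin{split}
\Delta_rD_n^ba(X',d)={}&\sum_{p<l}\frac{(d-r)^p}{p!}\Delta_rD_n^{b+p}a(X',r)\\
&-\int_d^r\frac{(d-y)^{l-1}}{(l-1)!}\Delta_rD_n^sa(X',y)\,dy .
\end{split}
\end{equation}
By (a), the sum is at most $r^l\om(r)$. By \eqref{eq:ext2} and the boundedness of
$D_n^sa$, the integral is bounded by
\[
Cr^l\sum_{\sigma\le r}(\sigma/r)\min\{1,(r/\sigma)^2\om(\sigma)\}.
\]
This is $o(r^l)$ by dominated convergence, which proves (b).

For (c), let $d=x_n$. The terms with $r\le d$ are bounded by $\om(r)$, by (a) and
Bernstein's inequality. For the others, apply $\partial$ to \eqref{eq:taylor} and sum in
$r$. The polynomial parts again contribute at most $\om(r)$ each.

We interchange the sum and the integral in the remainders. For $y\in(\sigma/2,\sigma)$ the
operator that appears is
\[
\Sigma=\sum_{\max\{\sigma,r_1\}\le r\le r_2}\Delta_r .
\]
This sum telescopes, so its kernel is uniformly bounded in $L^1$. Moreover
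$\Sigma=\Sigma S_{\sigma/2}$. The kernel of $\sigma^l\partial S_{\sigma/2}$ has integral
zero, because $l\ge1$. Hence \eqref{eq:ext2} with $r=\sigma$ gives
\[
\int_{\sigma/2}^\sigma y^{l-1}|\Sigma\,\partial S_{\sigma/2}D_n^sa(X',y)|\,dy\le\om(\sigma).
\]
Summing over $d<\sigma\le r_2$ proves (c). The last assertion follows from
Lemma~\ref{lem:LP}(b).
\end{proof}

We turn to coefficients that depend only on $x_n$. Let $d\nu=y^{-\al^+}dy$ and
\[
\cM_r\phi(X)=\sup_{Y\in\R^{n+1}_+}\Big(1+\frac{|X-Y|}r\Big)^{-3}
\fint_{I_r(y_n)}|\phi(Y',y)|\,d\nu(y).
\]

\begin{lemma}\label{lem:frozen}
Let $\bar A=\bar A(x_n)$ satisfy \eqref{eq:ell} on $(0,\infty)$, and let $\bar L$ be the
corresponding operator. Suppose that $\bar Lu=\div G+f$ in $\R^{n+1}_+$, that $u$ has zero
trace, and that $\uu,F,G,f$ are bounded and have bounded support. Set
$U=\bar A^{n\de}F_\de-G_n$. Then, for every band operator,
\[
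r^{-1}|P_r\uu|+|P_rU|\le C\cM_r\big(|P_rG|+r|P_rf|\big),
\]
where $C$ depends only on $n,m,\lambda,\al$, and $\Psi$.
\end{lemma}

\begin{proof}
By scaling we take $r=1$. After a Fourier transform in $X'$, we obtain the following system
for $v=\hat u(\zeta,\cdot)$ in the variable $x=x_n$:
\begin{equation}\label{eq:ode}
\begin{gathered}
F=x^\al(\ii\xi v,v'),\qquad V=\bar A^{n\de}F_\de-G_n,\\
V'=\ii\tau v_\al-\ii\xi_j(\bar A^{j\de}F_\de-G_j)+f .
\end{gathered}
\end{equation}
We keep the letters $F,G,f$ for the transforms. Let $H$ be the space of $v$ with $v(0)=0$
and $\|v\|_H^2=\int x^\al(|v|^2+|v'|^2)<\infty$.

\medskip\noindent\emph{Step 1.} Let $\mathfrak a_\zeta$ be the sesquilinear form of
\eqref{eq:ode}, written as a polynomial in $\zeta$. For real $\zeta$,
\[
\operatorname{Re}\mathfrak a_\zeta(v,v)\ge\lambda\int x^\al(|v'|^2+|\xi|^2|v|^2),\qquad
|\tau|\int x^\al|v|^2\lesssim|\mathfrak a_\zeta(v,v)| .
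\]
Thus $|\mathfrak a_\zeta(v,v)|\gtrsim\|v\|_H^2$ on a compact neighborhood of
$\operatorname{supp}\hat\Psi$. By perturbation, there are a complex neighborhood $\Omega$ of
$\operatorname{supp}\hat\Psi$ and $c>0$ such that
\begin{equation}\label{eq:agmon}
|\mathfrak a_\zeta(v,e^{2\Phi}v)|\gtrsim\|e^\Phi v\|_H^2
\end{equation}
for $\zeta\in\Omega$ and all bounded $\Phi$ with $|\Phi'|\le2c$. By the Lax--Milgram
theorem, \eqref{eq:ode} has a unique solution in $H$, and it is holomorphic in
$\zeta\in\Omega$.

\medskip\noindent\emph{Step 2.} Suppose that $G$ and $f$ are supported in $[p,p+1]$, where
$p\ge0$ is an integer. Let $\varpi(y)=1+y^{-\al^+}$ and
$N=\int(|G|+|f|)\varpi\,dy$. We claim that
\begin{equation}\label{eq:green}
Z(x):=|v_\al(x)|+|V(x)|\lesssim Ne^{-c|x-p|}.
\end{equation}

First consider the Cauchy problem for \eqref{eq:ode} on $(p,p+3)$, with $v(p)=0$ and
$V(p)=V_0$. We have $v_\al(x)=\int_p^x(x/y)^\al F_n\,dy$, where
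$(x/y)^\al\lesssim\varpi(y)$, and $|F|\lesssim Z+|G|$. So this is a Volterra system with an
integrable kernel. It has a unique solution with bounded $Z$, and $Z\lesssim|V_0|+N$ by
Gronwall's inequality.

Let $v^0$ be the solution with $V_0=0$, extended by zero to $x<p$. Let $\chi$ be a cutoff
equal to $1$ for $x\le p+2$ and to $0$ for $x\ge p+3$. Then $v^1=v-\chi v^0$ solves
\eqref{eq:ode} with data that are $O(N)$ and supported in $[p+2,p+3]$. It suffices to prove
\eqref{eq:green} for the corresponding function $Z^1$. Taking truncations of $2c|x-p|$ for
$\Phi$ in \eqref{eq:agmon}, we get
\[
\int_0^\infty e^{4c|x-p|}Z^1(x)^2x^{-\al}dx\lesssim N^2(1+p)^{-\al}.
\]
On $[x_0,\infty)$, with $x_0>0$ fixed, the first order system for $(v_\al,V)$ has bounded
coefficients. Hence Gronwall's inequality gives \eqref{eq:green} for $x\ge x_0$.

On $(0,1)$, $v^1$ solves the homogeneous system. By coercivity, a homogeneous solution of
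finite energy that vanishes at $0$ is determined by its value at $1$. These solutions
therefore form a space of dimension at most $m$. Consequently $v^1$ is the Cauchy solution
from the origin for some $V_0$. If $x_0$ is small, the Volterra system gives
$|V^1(x_0)-V_0|\le|V_0|/2$. So $Z^1\lesssim|V_0|\lesssim Z^1(x_0)$ on $(0,x_0)$, and
\eqref{eq:green} follows.

\medskip\noindent\emph{Step 3.} Let $R_{x,p}(\zeta)$ be the map
$(G,f)\mapsto(v_\al(x),V(x))$ on $L^1((p,p+1),\varpi\,dy)$. By \eqref{eq:green} and Cauchy's
estimates, this operator and each of its $\zeta$-derivatives have norm $O(e^{-c|x-p|})$ near
$\operatorname{supp}\hat\Psi$. Multiply $R_{x,p}$ by a cutoff equal to $1$ on
$\operatorname{supp}\hat\Psi$ and invert the Fourier transform. For every $M$ we obtain
\[
|P_1\uu(X)|+|P_1U(X)|\lesssim\sum_{p\ge0}\int\frac{e^{-c|x_n-p|}}{(1+|X'-Y'|)^M}
\int_p^{p+1}(|P_1G|+|P_1f|)(Y',y)\,\varpi\,dy\,dY'.
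\]
The inner integral is comparable to the $\nu$-mean over $(p,p+1)$. The lemma follows on
taking $M$ large.
\end{proof}

\section{Schauder type estimates}\label{sec:first}

\subsection{The regularity in space and time}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=1$]
By \eqref{eq:range} and Lemma~\ref{lem:weights}, $A,\bg\in\cH^0_{-\al}(Q_{7/8}^+)$.
Theorem~\ref{thm:DJ}(i) then gives the assertions of (a) and (b) about $F$, $U$, and
$D_x\uu$ in $\overline{Q_{3/4}^+}$. It remains to study $\de_{t,h}\uu$.

Write the system as $\partial_t\uu=D_\g\mathcal F_\g$, where
$\mathcal F_\g=A^{\g\de}F_\de-g_\g$. The function $\mathcal F_n=U$ is continuous. By
\eqref{eq:S1}, $\mathcal F_i$ is a Lipschitz function of $A$, $\bg$, and the continuous
functions $F_j$ and $U$. Hence $\eta^\infty_{\mathcal F_i}(\rho)\to0$ as $\rho\to0$.

Fix $0<\ep\le1$ and let $\rho=\ep h^{1/2}$. Let $\psi(y)$ be a standard mollifier supported
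in the ball of radius $\rho$ centered at $x+3\rho e_n$. Since $\uu$ is Lipschitz in $x$,
\[
|\de_{t,h}\uu(t,x)|\le C\rho+\Big|\int_{t-h}^t\int\mathcal F_\g D_\g\psi\,dy\,dt'\Big| .
\]
On each time interval of length $\rho^2$, we may subtract a constant from $\mathcal F_n$ and
a function of $y_n$ from $\mathcal F_i$ without changing the integral. So the last term is
$o(1)h/\rho$ as $h\to0$. Thus
\[
h^{-1/2}|\de_{t,h}\uu|\le C\ep+o(1)/\ep
\]
uniformly in $Q_{1/2}^+$. The quotients are therefore bounded and tend to zero uniformly.
Their equicontinuity follows as in Lemma~\ref{lem:LP}(c). Finally, (c) follows from
\eqref{eq:S1} and \eqref{eq:S2}.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:weights} we may decrease $\theta$ and assume that $\theta$ is finite and
$\theta\ne1$. Our solution will depend only on $t$ and $x=x_n$, and $\bg=ge_n$.

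\medskip\noindent\emph{Step 1.} Let $\mathcal B=D_x^2-(\al/x)D_x$. Since $\al<1$, the
equation $\mathcal By=\ii y$ has an even power series solution $y_0=1+O(x^2)$. It also has
the exponentially decaying solution
\[
y_\infty(x)=x^\kappa K_\kappa(e^{\ii\pi/4}x),\qquad\kappa=(1+\al)/2\in[0,1),
\]
where $K_\kappa$ is the modified Bessel function. By the standard asymptotics, as $x\to0$ we
have $y_\infty'=O(x^\al)$. Moreover, $|y_\infty|\approx1$ if $\al>-1$, and
$|y_\infty|\approx|\log x|$ if $\al=-1$.

Let $\chi$ be smooth, with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\ep$
set
\[
p_\ep=\chi(x/\ep)\frac{y_\infty}{y_\infty(\ep)}+(1-\chi(x/\ep))y_0,\qquad
q_\ep=\mathcal Bp_\ep-\ii p_\ep,\qquad\mathfrak m(\ep)=\ep^{1-\al}|y_\infty(\ep)| .
\]
Uniformly in $\ep$, we have $|p_\ep|\lesssim e^{-cx}$, and $\operatorname{Re}p_\ep\ge1/2$ on
$(0,\ep]$. The function $q_\ep$ is supported in $[\ep,2\ep]$. On this interval,
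$y=y_\infty/y_\infty(\ep)-y_0$ satisfies
\[
|y|+\ep|y'|\lesssim\ep^2+\ep^{1+\al}/|y_\infty(\ep)|\lesssim\ep^2/\mathfrak m(\ep).
\]
Hence $|q_\ep|\lesssim1/\mathfrak m(\ep)$.

\medskip\noindent\emph{Step 2.} For $0<\ell\le1$ put
$\Pi=\ell^2\operatorname{Im}(e^{\ii t/\ell^2}p_\ep(x/\ell))$ and $u=x^{-\al}D_x\Pi$. Then
$u=O(x^{1-\al})$ near $x=0$ and $F_n=\mathcal B\Pi=U+g$, where
\[
U=\partial_t\Pi=\operatorname{Re}\big(e^{\ii t/\ell^2}p_\ep(x/\ell)\big),\qquad
g=\operatorname{Im}\big(e^{\ii t/\ell^2}q_\ep(x/\ell)\big).
\]
Since $D_xU=\partial_t\uu$, the function $u$ solves \eqref{eq:pde}. Furthermore,
\[
\eta^\theta_g(r)\lesssim\mathfrak m(\ep)^{-1}\min\{1,r^2/\ell^2\}
\min\{1,(\ep\ell/r)^{1+\theta}\}.
\]
It follows that
\[
\int_0^1\eta_g^\theta(r)\frac{dr}r\lesssim\Theta(\ep)
:=\frac{\ep^2+\ep^{1+\theta}}{\mathfrak m(\ep)}
=\frac{\ep^{1+\al}+\ep^{\theta+\al}}{|y_\infty(\ep)|}.
\]
The assumptions $\al\ge-1$ and $\theta>-\al$ give $\Theta(\ep)\to0$ as $\ep\to0$. For
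$\al=-1$ this is due to the logarithm.

\medskip\noindent\emph{Step 3.} We choose $\ep_j$ and $a_j$ in consecutive blocks. For the
$b$th block, take a small $\ep$ with $\Theta(\ep)\le2^{-b}$ and an integer
$N\ge b/\mathfrak m(\ep)$. The block consists of $N$ indices $j$, with $\ep_j=\ep$ and
$a_j=1/N$. Then
\[
\sum_ja_j=\infty,\qquad a_j/\mathfrak m(\ep_j)\to0,\qquad\sum_ja_j\Theta(\ep_j)<\infty .
\]
Let $\ell_1=1$ and $\ell_{j+1}=\ep_j\ell_j/2$. Let $u^j,U^j,g^j$ be the functions of Step~2
with parameters $(\ep_j,\ell_j)$. Set $u=\sum_ja_ju^j$, and define $U$ and $g$ likewise.

The $g^j$ have disjoint supports and $\|a_jg^j\|_\infty\to0$. So $g$ is continuous, and it
belongs to $\cH^0_\theta$ by Step~2. Since $\sum_ja_j|U^j|\lesssim\log(2/x)$, the series for
$F_n$ converges in $L^2(\mu^{-\al})$. Thus $u$ solves \eqref{eq:pde}, and
$|\uu|\lesssim x\log(2/x)$. The function $U$ is continuous for $x>0$, and
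\[
U(0,\ell_{J+1})\ge\frac12\sum_{j\le J}a_j-C\sum_{j>J}e^{-c\ell_{J+1}/\ell_j}
\longrightarrow\infty\quad\text{as }J\to\infty .
\]
Hence $F_n=U+g$ is unbounded. Finally, $F_n=D_x\uu-\al\uu/x$ and $\uu=0$ at $x=0$. So $\uu$
cannot be Lipschitz.
\end{proof}

The next example justifies Remark~\ref{rem:corr}.

\begin{example}\label{ex:disc}
Let $m=1$ and $A=I$. Take $\phi\in C_c^\infty(0,1)$ with $\max\phi=1$. Put
$\ell_j=4^{-j-1}$ and
\[
p_j(x_n)=2^{-j}+3\ell_j\big(\lfloor2^jx_n/\ell_j\rfloor\bmod2^j\big),\qquad
g=1_{(\frac14,\frac12)}(x_n)\sum_{j\ge2}\phi\Big(\frac{x_1-p_j(x_n)}{\ell_j}\Big).
\]
The $j$th term is supported in $\{2^{-j}<x_1<2^{1-j}\}$, so $g$ is bounded. As $x_n$
increases, the bump in this term visits $2^j$ separated positions in turn, and stays at each
for a length $2^{-j}\ell_j$. Its partial mean oscillation at scale $r$ is therefore
$O(\min\{r/\ell_j,2^{-j},\ell_j/r\})$, with Dini integral $O(j2^{-j})$. Hence
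$\bg=ge_n\in\cH^0_\theta$ for every $\theta$.

For any solution of \eqref{eq:pde}, $U$ is continuous and $F_n=U+g$. Thus $F_n$ and $D_n\uu$
are discontinuous in $x_1$ at $x_1=0$ for almost every $x_n\in(\frac14,\frac12)$.
\end{example}

\section{Higher order Schauder type estimates}\label{sec:HO}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge2$]
Let $s=k-1\ge1$. By Lemma~\ref{lem:weights} we may take $\theta=\infty$.

\medskip\noindent\emph{Step 1. Localization.} Fix $X_*\in\overline{Q_{3/4}^+}$ and a cutoff
$\chi_0$ equal to $1$ near $X_*$. Replace $\bg$ and $A-A(X_*)$ by the extensions of
$\chi_0\bg$ and $\chi_0(A-A(X_*))$ from Lemma~\ref{lem:ext}. Since $A$ is continuous,
\eqref{eq:ell} holds in $\R^{n+1}_+$ with $\lambda/2$ if the support of $\chi_0$ is small.

For a smooth cutoff $\chi$ supported where $\chi_0=1$,
\begin{equation}\label{eq:cut}
L(\chi u)=\div\tilde\bg+f,\quad\tilde\bg=\chi\bg+A^{\cdot\de}\uu D_\de\chi,\quad
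f=D_\g\chi\,(A^{\g\de}F_\de-g_\g)-\uu\partial_t\chi .
\end{equation}
If $X_*$ lies on $\{t=0\}$, we first continue $u$ to positive times. To do so, take $\chi=1$
near $X_*$, extend by zero to $t>0$ the terms in \eqref{eq:cut} that contain derivatives of
$\chi$, and solve the resulting Cauchy--Dirichlet problem in the energy space. By uniqueness
the solution equals $\chi u$ for $t<0$.

Thus in all cases $u$ solves the system in a neighborhood of $X_*$ relative to
$\R^{n+1}_+$. By Theorem~\ref{thm:DJ}(ii), $F\in E^{s-1/4}$ and $\uu\in E^{s+3/4}$ in a
smaller neighborhood. Choose a new $\chi$ supported there, with $\chi=1$ near $X_*$. Let
$\tilde u=\chi u$, $\tilde F=x_n^\al D\tilde u$, and
$\tilde U=A^{n\de}\tilde F_\de-\tilde g_n=\chi U$. Then \eqref{eq:cut} holds in
$\R^{n+1}_+$, and $\tilde F,f\in E^{s-1/4}$.

\medskip\noindent\emph{Step 2. One frequency.} Fix $X$ and set $\bar A(y)=A(X',y)$. Then
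$\bar L\tilde u=\div G+f$ with $G=\tilde\bg-(A-\bar A)\tilde F$, and
$\bar A^{n\de}\tilde F_\de-G_n=\tilde U$. By Lemma~\ref{lem:LP}(a),
\begin{align*}
P_rG&=P_r\tilde\bg-(P_rA)\tilde F-(A-\bar A)P_r\tilde F+O(r^{s+1/2}),\\
|P_r\tilde\bg|&\lesssim|P_r\bg|+|P_rA|+r^{s+1/2}.
\end{align*}
We also have $|(A-\bar A)P_r\tilde F|(Y)\lesssim|X-Y|r^{s-1/4}$ and
$r|P_rf|\lesssim r^{s+3/4}$. So Lemma~\ref{lem:frozen} gives
\begin{equation}\label{eq:key}
r^{-1}|P_r\tilde u_\al|+|P_r\tilde U|\lesssim\cM_r\big(|P_rA|+|P_r\bg|\big)+r^{s+1/2}
\quad\text{in }\R^{n+1}_+ .
\end{equation}

\medskip\noindent\emph{Step 3. Tangential derivatives.} By Lemma~\ref{lem:bdry}(b),
\[
\ep(r):=r^{-s}\big(\|\Delta_rA\|_\infty+\|\Delta_r\bg\|_\infty\big)+r^{1/2}\to0 .
\]
By \eqref{eq:key} and Bernstein's inequality, $\Delta_r\tilde U$ and $\Delta_r\tilde F_i$
are $O(r^s\ep(r))$. Applying Lemma~\ref{lem:LP}(a) to
$A^{n\de}\tilde F_\de=\tilde U+\tilde g_n$, we get the same bound for $\Delta_r\tilde F_n$.

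Let $\partial$ be tangential of order $s$, and let $a$ be $A$ or $\bg$.
Lemma~\ref{lem:bdry}(c) with $r_1=r_2=r$ yields
\[
\cM_r(\partial\Delta_ra)\le\om(r)+C\sum_{\sigma\le r}(\sigma/r)^{1-\al^+}\om(\sigma),
\]
and this is summable in $r$ because $\al<1$. Using \eqref{eq:key} with
$P_r=r^s\partial\Delta_r$, we get $\|\partial\Delta_r\tilde U\|_\infty\le\om(r)$. Hence
$\tilde U\in\oE^s$ by Lemma~\ref{lem:LP}(b).

For $\tilde u_\al$ we distinguish two cases. If $x_n\ge r$, Lemma~\ref{lem:bdry}(a) and the
decay factor in $\cM_r$ give
\[
\cM_r(\Delta_ra)(X)\lesssim r^s\big(\om(r)+\ep(r)r/x_n\big).
\]
If $x_n<r$, then \eqref{eq:S2} gives
\[
|\Delta_r\tilde u_\al|\lesssim x_n\|\Delta_r\tilde F_n\|_\infty\lesssim x_nr^s\ep(r).
\]
Together with \eqref{eq:key}, these show that
\[
\sup_{X'}|\Delta_r\tilde u_\al(X',x_n)|
\lesssim r^k\Big(\om(r)+\ep(r)\min\Big\{\frac r{x_n},\frac{x_n}r\Big\}\Big).
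\]
The sum over $r\le\rho$ of the expression in parentheses tends to zero as $\rho\to0$,
uniformly in $x_n$. By Bernstein's inequality and Lemma~\ref{lem:LP}(b),
$\tilde u_\al\in\oE^k$.

Since $X_*$ is arbitrary, we conclude that, in $Q_{3/4}^+$,
\begin{equation}\label{eq:tan}
\uu\in\oE^k,\qquad U\in\oE^s,\qquad D_n^bA,\,D_n^b\bg\in\oE^{s-b}\quad(0\le b<s).
\end{equation}
The last inclusion comes from Lemma~\ref{lem:bdry}. Under the assumption in (c), it also
holds for $b=s$.

\medskip\noindent\emph{Step 4. Normal derivatives.} We prove by induction on $b=0,\dots,s$
that
\begin{equation}\label{eq:ind}
D_n^b\uu\in\oE^{k-b},\qquad D_n^bU\in\oE^{s-b},\qquad D_n^bF\in\oE^{s-b}.
\end{equation}
The one exception is that, without the assumption in (c), $D_n^sF_n$ is only claimed to be
bounded. The case $b=0$ follows from \eqref{eq:tan} and \eqref{eq:S1}. If \eqref{eq:ind}
holds up to some $b<s$, then \eqref{eq:S2} and \eqref{eq:S3} give
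\begin{align*}
D_n^{b+1}\uu&=D_n^bF_n+\al T_{b-\al}D_n^bF_n\in\oE^{s-b},\\
D_n^{b+1}U&=\partial_tD_n^b\uu-D_iD_n^b(A^{i\de}F_\de-g_i)\in\oE^{s-b-1}.
\end{align*}
The claim for $D_n^{b+1}F$ now follows from \eqref{eq:S1} and the Leibniz rule. This
completes the induction.

The first of these two identities, with $b=s$, shows that $D_n^k\uu$ is bounded, and that it
belongs to $\oE^0$ in case (c). The second shows that $D_n^{s+1}U$ is a sum of tangential
derivatives of bounded functions. So $D_n^sU$ is continuous, by the argument for
Lemma~\ref{lem:LP}(c). That lemma gives the remaining assertions.
\end{proof}

\section{Boundary Harnack Principle}\label{sec:BHP}

Let $s=k-1$. If $f\in\cH^s_{-\al^+}\subset\cH^s_0$, then $f=\div\bg$ with
$\bg=e_n\int_0^{x_n}f\,dy\in\cH^s_{-\al^+}$, and $D_n^s\bg$ is uniformly continuous. For
$s=0$ this is because the mean oscillation of $\bg$ in $X'$ is bounded by a Dini function at
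every fixed height. Hence Theorem~\ref{thm:main} applies to $u$ and $v$, and it proves
Theorem~\ref{thm:bhp} away from $Q_1'$.

We therefore work near a fixed point $X_*\in\overline{Q'_{1/2}}$. In this section we write
$F^z=x_n^\al Dz$ and $U^z=A^{n\de}F^z_\de$.

\subsection{The case \texorpdfstring{$k=1$}{k=1}}
As in \cite{DS15}, we subtract a multiple of $u$ from $v$. The main point is that a solution
whose flux vanishes at a boundary point vanishes there to one order higher. An analogous
phenomenon for double divergence form equations appears in \cite{CDKK}.

\begin{proof}[Proof of Theorem~\ref{thm:bhp} for $k=1$]
Cut off $A-I$, $f_1$, and $f_2$, and reflect them evenly in $t$. Continue $u$ and $v$ to
$t>0$ and multiply them by a cutoff, as in Step~1 of Section~\ref{sec:HO}. The additional
terms in the equations are bounded and vanish near $X_*$. Near $X_*$ they contribute
$O(r^2)$ to each estimate at scale $r$ below, and we do not display them.

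The functions $F_i^u$ and $F_i^v$ are continuous and vanish on $\{x_n=0\}$. By
\eqref{eq:S1}, \eqref{eq:S2}, and $\uu\ge c_0x_n$, we have $U^u\gtrsim1$ near $X_*$. Let
$X_0$ be a boundary point near $X_*$, and set
\[
c=U^v(X_0)/U^u(X_0),\quad z=v-cu,\quad f=f_2-cf_1,\quad W=(F_1^z,\dots,F_{n-1}^z,U^z).
\]
Then $Lz=f$ and $W(X_0)=0$. We translate so that $X_0=0$. All estimates are uniform in
$X_0$.

\medskip\noindent\emph{Step 1.} We show that
\begin{equation}\label{eq:vanish}
|F^z(X)|\le C|X| .
\end{equation}
For small $\kappa>0$, let $M=\sup|F^z(X)|/(|X|+\kappa)$, which is finite. Given $X$ and $r$,
apply Lemma~\ref{lem:frozen} with $\bar A=(A)_{X',r}$ and $G=(\bar A-A)F^z$. We have
\[
|G(Y)|\lesssim M(|X|+r+\kappa)(1+|X-Y|/r)\,|A(Y)-\bar A(y_n)| .
\]
We use \eqref{eq:chain} with the weight $x_n^{-\al^+}$, both for $A$ and for $f$. For $X$ in
a fixed neighborhood of $0$, this gives
\begin{equation}\label{eq:z}
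r^{-1}|P_rz_\al(X)|+|P_rW(X)|\le(M+1)(|X|+r+\kappa)\,\om(r),
\end{equation}
with $\om$ independent of $\kappa$.

Let $r_0$ be small and put $\Lambda=(M+1)\sum_{r\le r_0}\om(r)+C(r_0)$. Suppose that
$\kappa\le\rho\le r_0$ and $|X|\le2\rho$. Summing \eqref{eq:z} over $r<\rho$, and over
$\rho\le r\le r_0$, we obtain at $X$
\begin{equation}\label{eq:hl}
\rho^{-1}|W-S_\rho W|+|D_iS_\rho W|+\rho|\partial_tS_\rho W|+|\partial_tS_\rho z_\al|
\lesssim\Lambda .
\end{equation}
Now let $\bar A=(A)_{0,\rho}$. By \eqref{eq:S1}--\eqref{eq:S3},
\begin{equation}\label{eq:low}
\begin{aligned}
D_iS_\rho F_n^z&=\big(D_iS_\rho U^z-\bar A^{nj}D_iS_\rho F_j^z\big)/\bar A^{nn}+\mathcal E,\\
S_\rho F_i^z&=x_nT_{-\al}D_iS_\rho F_n^z,\\
D_nS_\rho U^z&=\partial_tS_\rho z_\al-\bar A^{i\de}D_iS_\rho F_\de^z+S_\rho f+\mathcal E .
\end{aligned}
\end{equation}
Here $\mathcal E$ stands for terms of the form $D_iS_\rho((A-\bar A)F^z)$ times bounded
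functions of $x_n$. By \eqref{eq:chain},
\[
\fint_0^\rho|\mathcal E(X',y)|\,d\nu(y)\le(M+1)\om(\rho)\quad\text{for }|X'|\le\rho .
\]
Note also that $|x_nT_{-\al}\phi|\lesssim\rho\fint_0^\rho|\phi|\,d\nu$ for $x_n\le\rho$.

It follows from \eqref{eq:hl} and \eqref{eq:low} that
$|S_\rho W(X)-S_\rho W(X',0)|\lesssim\rho\Lambda$ for $|X|\le\rho$. Using \eqref{eq:hl} again
and $W(0)=0$, we get $|F^z(X)|\lesssim|W(X)|\lesssim\rho\Lambda$. Since $\rho$ is arbitrary
in $[\kappa,r_0]$ and $F^z$ is bounded, this yields
\[
M\le C(M+1)\sum_{r\le r_0}\om(r)+C(r_0).
\]
Choosing $r_0$ small, we obtain a bound for $M$ independent of $\kappa$. This proves
\eqref{eq:vanish}.

At the point $X=(0,d)$ above $X_0$, we now have $|z_\al|\lesssim d^2$. Therefore
\begin{equation}\label{eq:Dw}
|w-c|=|z_\al|/\uu\lesssim d,\qquad Dw=\big(F^z-(w-c)F^u\big)/\uu=O(1).
\end{equation}
In particular, $w=U^v/U^u$ on the boundary.

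\medskip\noindent\emph{Step 2.} We prove the continuity of the derivatives in $x$. By
Step~1, \eqref{eq:z} holds with $\kappa=0$ and $M\le C$. The series for $D_iS_\rho W$ and
$\partial_tS_\rho z_\al$ are then dominated by $\sum_r\om(r)$, and each of their terms is
uniformly continuous. Moreover, $F_j^z$ and $z_\al$ vanish on the boundary. Hence, as
$\rho\to0$ and uniformly for $|X|\le2\rho$,
\begin{equation}\label{eq:lim}
\begin{gathered}
D_iS_\rho U^z=\ell_i+o(1),\\
\rho^{-1}|W-S_\rho W|+|D_iS_\rho F_j^z|+\rho|\partial_tS_\rho W|+|\partial_tS_\rho z_\al|=o(1).
\end{gathered}
\end{equation}
Here $\ell_i=\lim_{\rho\to0}D_iS_\rho U^z(X_0)$. The limit is uniform in $X_0$, so $\ell_i$
is a continuous function of $X_0$.

Insert \eqref{eq:lim} in \eqref{eq:low}. At $X=(0,d)$ with $\rho/2<d\le\rho$, we find
\begin{equation}\label{eq:asym}
\begin{aligned}
F_i^z/d&=\ell_i\,T_{-\al}(1/\bar A^{nn})+o(1),\\
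U^z/d&=T_0\big(S_\rho f-\ell_i\bar A^{in}/\bar A^{nn}\big)+o(1).
\end{aligned}
\end{equation}
By Theorem~\ref{thm:main}, $\uu=S_\rho\uu+o(d)$. So \eqref{eq:S1}, \eqref{eq:S2}, and
\eqref{eq:chain} give in the same way
\[
\uu/d=U^u(X_0)\,T_{-\al}(1/\bar A^{nn})+o(1).
\]
Since $F_i^u=o(1)$, \eqref{eq:Dw} shows that $D_iw(X)\to\ell_i/U^u(X_0)$ uniformly as
$d\to0$. Thus $D_iw$ is continuous up to the boundary.

Suppose in addition that $A,f_1,f_2$ are uniformly continuous in $X'$. Then \eqref{eq:asym}
shows that $W(X_0',d)/d$ is continuous in $X_0'$, uniformly in $d$. By \eqref{eq:S1} and
\eqref{eq:S2}, the same is true of $F_n^z/d$ and $z_\al/d^2$. By \eqref{eq:Dw}, it is true of
$D_nw$.

\medskip\noindent\emph{Step 3.} It remains to show that $\de_{t,h}w=o(h^{1/2})$ uniformly.
By \eqref{eq:lim}, $U^z(-h,0,0)=o(h^{1/2})$. Since $w-c=U^z/U^u$ on the boundary, the claim
holds there. Fix $\ep>0$ and let $X=(0,d)$. If $d\le\ep h^{1/2}$, then \eqref{eq:Dw} gives
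\[
|\de_{t,h}w(X)|\le(C\ep+o(1))h^{1/2}.
\]
If $d>\ep h^{1/2}$, take a dyadic $\rho\in[d/\ep,2d/\ep)$. By \eqref{eq:z} and
\eqref{eq:lim}, as $d\to0$,
\[
|\de_{t,h}z_\al(X)|\le o(1)h+\sum_{r<\rho}\min\{1,h/r^2\}\,r\rho\,\om(r)=o(1)\rho h^{1/2}.
\]
We also have $w-c=z_\al/\uu$, $|z_\al(X)|\lesssim d^2$, and $\de_{t,h}\uu=o(h^{1/2})$. So
$|\de_{t,h}w(X)|\le\ep h^{1/2}$ once $d$ is small. For $d$ bounded away from zero, the claim
follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{The case \texorpdfstring{$k\ge2$}{k>1}}
Here we use an equation for the ratio, as in \cite{TTV24,DJ25}. We estimate its solution by
returning to the Dirichlet problem with frozen coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:bhp} for $k\ge2$]
Extend the data and the solutions as in Section~\ref{sec:HO}. By
Lemma~\ref{lem:bdry}(a), $A,f_1,f_2\in B^s$. Then \eqref{eq:key} and \eqref{eq:S1} show that
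$F^u,F^v\in B^s$ near $X_*$. Let $\mathsf u=\uu/x_n=T_{-\al}F_n^u$, so that
$\mathsf u\gtrsim1$ near $X_*$. By Section~\ref{sec:HO}, the functions
\[
F^u,\qquad\mathsf u,\qquad w=T_{-\al}F_n^v/\mathsf u,\qquad x_nDw=(F^v-wF^u)/\mathsf u
\]
belong to $B^s\cap C^{s/2,s}$ near $X_*$. In particular, $Dw\in E^{s-1}$.

We expand $L(uw)=f_2$, divide by $\mathsf u$, and use
$x_nD\mathsf u=F^u-(1-\al)\mathsf ue_n$. This gives
\begin{equation}\label{eq:w}
\div(x_nADw)+\bb\cdot Dw-x_n\partial_tw=f,
\end{equation}
where
\[
f=(f_2-wf_1)/\mathsf u,\qquad\bb=(A+A^{\mathrm{tr}})F^u/\mathsf u-(1-\al)A^{\mathrm{tr}}e_n .
\]
Both $f$ and $\bb$ lie in $B^s\cap C^{s/2,s}$. On the boundary,
$F^u=(1-\al)\mathsf ue_n$. Therefore
\[
\bb=(1-\al)Ae_n+x_n\bb_1,\qquad\bb_1=T_0D_n(\bb-(1-\al)Ae_n).
\]
We extend $\bb$ to $\R^{n+1}_+$ by cutting off $\bb_1$.

\medskip\noindent\emph{Step 1. Tangential derivatives.} Let $\tilde w=\chi w$, where $\chi$
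is a cutoff near $X_*$. Then $\tilde w$ solves \eqref{eq:w} with right-hand side
$\div(x_n\mathbf h)+\tilde f$, where
\[
\mathbf h=wAD\chi,\qquad
\tilde f=\chi f+x_nD\chi\cdot ADw+w\bb\cdot D\chi-x_nw\partial_t\chi
\]
belong to $B^s$. Fix $X_0=(X_0',d)$ and take the constant matrix $\bar A=A(X_0)$. The
function $z=x_n^{1-\al}\tilde w$ satisfies
\[
z_\al=x_n\tilde w,\qquad F^z=x_nD\tilde w+(1-\al)\tilde we_n,\qquad
\bar Lz=\div(x_nH)+\bar f,
\]
with
\[
H=\mathbf h+(\bar A-A)D\tilde w,\qquad\bar f=\tilde f+\big((1-\al)\bar Ae_n-\bb\big)\cdot D\tilde w .
\]

Suppose that $D\tilde w\in E^q$ with $s-1\le q<s$, and put
\[
N=r^s\om(r)+r^{s+\min\{q,1\}}+r^{q+1}.
\]
Since $A$ is Lipschitz and $\bb_1$ is bounded, Lemma~\ref{lem:LP}(a) gives
\[
|P_rH(Y)|\lesssim N\Big(1+\frac{|Y-X_0|}r\Big),\qquad
|P_r\bar f(Y)|\lesssim N\Big(1+\frac{|Y-X_0|+d}r\Big).
\]
Let $V=\bar A^{n\de}F_\de^z-x_nH_n$. By Lemma~\ref{lem:frozen} and \eqref{eq:S1}, for every
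band operator,
\begin{equation}\label{eq:zz}
r^{-1}|P_rz_\al|+|P_rV|+|P_rF^z|\lesssim N(r+d)\quad\text{for }|X-X_0|\le r .
\end{equation}
We claim that
\begin{equation}\label{eq:wband}
r^{-1}|P_r\tilde w(X_0)|+|P_rD\tilde w(X_0)|\lesssim N .
\end{equation}
If $d\ge r$, this follows from \eqref{eq:zz} on dividing by $d$.

If $d<r$, we work on the segment $\{X_0'\}\times(0,d]$. There
$P_r\tilde w=T_{-\al}P_rF_n^z=O(rN)$. Applying this to the band operator $rD_iP_r$ gives
$P_rD_i\tilde w=O(N)$, and so $P_rF_i^z=O(x_nN)$. Next, \eqref{eq:S3} and \eqref{eq:zz} give
$D_nP_rV=O(N)$. By \eqref{eq:S1}, $P_rF_n^z$ equals a constant plus $O(x_nN)$ on the segment.
The constant cancels in the identity
\[
x_nD_n\tilde w=F_n^z-(1-\al)T_{-\al}F_n^z .
\]
This proves \eqref{eq:wband}.

Taking $q=s-1$ in \eqref{eq:wband}, we get $\|\Delta_rD\tilde w\|_\infty\lesssim r^s$. We may
therefore repeat the argument with $q=s-1/4$, for which $N\le r^s\om(r)$. Hence
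$\tilde w\in B^k\subset\oE^k$ and $D\tilde w\in B^s\subset\oE^s$.

\medskip\noindent\emph{Step 2. Normal derivatives.} Now let $V=A^{n\de}D_\de w$. Equation
\eqref{eq:w} becomes $x_nD_nV+(2-\al)V=\Phi_0+x_n\Phi_1$, where
\[
\Phi_0=f-(1-\al)(A^{in}-A^{ni})D_iw,\qquad
\Phi_1=\partial_tw-D_i(A^{i\de}D_\de w)-\bb_1\cdot Dw .
\]
Since $V$ is bounded, $V=T_{1-\al}\Phi_0+x_nT_{2-\al}\Phi_1$. Consequently,
\begin{equation}\label{eq:V}
D_nV=T_{2-\al}D_n\Phi_0+\Phi_1-(2-\al)T_{2-\al}\Phi_1 .
\end{equation}
We show by induction that $D_n^bDw\in E^{s-b}$ for $0\le b\le s$. The case $b=0$ is Step~1.
Suppose that the claim holds up to some $b<s$. Then $D_n^bw\in E^{k-b}$ and
$D_n^{b+1}w\in E^{s-b}$. Hence $D_n^{b+1}D_iw$, $D_n^{b+1}\Phi_0$, and $D_n^b\Phi_1$ belong
to $E^{s-b-1}$. By \eqref{eq:V}, so does $D_n^{b+1}V$. Solving for $D_nw$ in the definition
of $V$ gives the claim for $b+1$.

By \eqref{eq:tan} and \eqref{eq:ind}, the induction also works with $\oE$ in place of $E$ as
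long as $b+1<s$. It works up to $b+1=s$ if $D_n^sA$, $D_n^sf_1$, and $D_n^sf_2$ are uniformly
continuous in $X'$. Lemma~\ref{lem:LP}(c) now completes the proof.
\end{proof}

\end{document}
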